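\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{\bf A short proof of observability and stabilization\\ for degenerate wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alabau-Boussouira, Cannarsa and Leugering showed that a wave equation on $]0,1[$ whose coefficient vanishes at $x=0$, at a rate $\mu_a<2$, can be observed and stabilized from $x=1$. We give short self-contained proofs of their theorems. The observability inequality follows, with a better constant, from a single integration by parts formula applied to three functions. The same computation gives the blow-up of the observability time without Bessel functions. For the damped equation, we divide a multiplier functional by the energy and integrate. This yields both the exponential and the nonlinear decay estimates, with no elliptic estimates, weighted multipliers or theorems on integral inequalities.
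\end{abstract}

\medskip
{\bf Abbreviated title}. A short proof for degenerate wave equations

\section{Introduction}

When the propagation speed in a string vanishes at one end, the possibility of controlling the string from the other end depends on how fast the speed vanishes. The model problem is
\begin{equation}\label{DW}
u_{tt}-\big(a(x)u_x\big)_x=0\quad\text{in }\ ]0,\infty[\,\times\,]0,1[,
\end{equation}
where $a(0)=0$, $a>0$ on $]0,1]$, and
\[
\mu_a:=\sup_{0<x\le1}\frac{x|a'(x)|}{a(x)}<2 .
\]
The central result of Alabau-Boussouira, Cannarsa and Leugering \cite[Theorem 3.4]{ACL} is that solutions vanishing at $x=1$ satisfy
\begin{equation}\label{ACLobs}
a(1)\int_0^Tu_x^2(t,1)\,dt\ge\Big\{(2-\mu_a)T-\frac{4}{\min\{1,a(1)\}}-2\mu_a\sqrt{C_a}\Big\}E_u(0),
\end{equation}
where $E_u$ is the energy and $C_a$ is a Poincar\'e constant. They prove three further theorems: the blow-up of the observability time as $\mu_a\uparrow2$, exponential decay under a linear boundary feedback, and decay under a nonlinear one \cite[Theorems 3.10, 4.5, 5.5]{ACL}. The purpose of this note is to give simpler proofs of all four.

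\medskip

For $a=x^\theta$, Zhang and Gao \cite{ZG} found the sharp observability time $4/(2-\theta)$ by means of Bessel functions and an Ingham inequality, following Gueye's work on control from the degenerate end \cite{Gueye}. Allal, Moumni and Salhi \cite{AMS} recovered this time for $\theta\ne1$, and allowed a singular potential, by combining multipliers with a special Hardy inequality. Zhang and Chai \cite{ZC} used multipliers to treat general coefficients with a singular term.

\medskip

The proof of \eqref{ACLobs} in \cite{ACL} goes through a Poincar\'e inequality, four boundary limits at $x=0$, and two space-time multiplier lemmas. We keep the multiplier $2xu_x+\frac{\mu_a}2u$ of that paper, but obtain what is needed about it from the formula
\[
\int_0^12xvv'\,dx=v(1)^2-\int_0^1v^2\,dx .
\]
The choices $v=u_t$ and $v=\sqrt a\,u_x$ give the multiplier identity, and $v=u$ bounds the multiplier. The direct and inverse inequalities come out together, with $4/\sqrt{a(1)}$ in place of the two subtracted terms in \eqref{ACLobs}. Bounding a multiplier as a whole by expanding its square is a device of Komornik \cite{Komornik}.

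\medskip

The saving is larger for stabilization. In \cite{ACL}, exponential decay requires a second Poincar\'e inequality, estimates for an auxiliary elliptic problem, and an integral lemma from \cite{Komornik}. For nonlinear feedbacks the multiplier computations are repeated with a weight, and a theorem on weighted integral inequalities is quoted from \cite{A10}. Here we write down one explicit functional $\Theta$ and integrate the derivative of the bounded quotient $\Theta/E_u$. The resulting inequality \eqref{master} holds for every monotone feedback and gives both decay theorems with no loss in the rates.

Several ingredients of this part are borrowed. Functionals like $\Theta$ are classical \cite{KZ}; see \cite{Liao} for a degenerate equation with delay. The use of a stationary solution as a multiplier is due to Conrad and Rao \cite{CR} and appears in \cite{ACL}. The weight $L^{-1}(E_u/2\gamma)$ and its use in Young's inequality are due to Alabau-Boussouira \cite{A05,A10}.

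\medskip

Section 2 contains the setting and the formula above. Observability is proved in Section 3, linear stabilization in Section 4, and nonlinear stabilization in Section 5. Only standard existence theory is quoted without proof.

\section{Assumptions and preliminaries}

\subsection{Assumptions}

Throughout the paper, as in \cite{ACL}, $a\in\mathcal C([0,1])\cap\mathcal C^1(]0,1])$ satisfies
\begin{equation}\label{hp}
a(0)=0,\qquad a>0\ \text{ on }]0,1],\qquad \mu_a<2,\qquad a\in\mathcal C^1([0,1])\ \text{ if }\mu_a\ge1 .
\end{equation}
We write $\mu=\mu_a$ and $a_1=a(1)$, and $\|\cdot\|$ denotes the norm of $L^2=L^2(0,1)$. Since $x^{-\mu}a$ is nonincreasing,
\begin{equation}\label{lower}
a(x)\ge a_1x^\mu\ge a_1x^2 .
\end{equation}
Thus $1/a$ is integrable if $\mu<1$. It is not integrable if $\mu\ge1$, because then $a(x)\le Cx$.

\subsection{Function spaces}

Let $W^1_a$ be the Hilbert space of all $u\in L^2$ that are locally absolutely continuous on $]0,1]$ and satisfy $\sqrt a\,u'\in L^2$. If $\mu<1$, then $u'$ is integrable, and we also require $u(0)=0$. Set
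\[
W^2_a=\{u\in W^1_a:\ au'\in H^1(0,1)\},\qquad H^j_a=\{u\in W^j_a:\ u(1)=0\}\quad(j=1,2).
\]
If $\mu\ge1$ and $u\in W^2_a$, then $(au')(0)=0$, since $(au')^2/a$ is integrable and $1/a$ is not. These spaces therefore encode the condition at $x=0$, which is of Dirichlet type for $\mu<1$ and of Neumann type for $\mu\ge1$.

The argument for the next lemma is the one used for special choices of $v$ in \cite[Proposition 2.5]{ACL}.

\begin{lemma}\label{le:basic}
Let $v$ be locally absolutely continuous on $]0,1]$, with $v\in L^2$ and $xv'\in L^2$. Then $xv^2(x)\to0$ as $x\downarrow0$, and
\begin{equation}\label{basic}
\int_0^12xvv'\,dx=v(1)^2-\|v\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The derivative $(xv^2)'=v^2+2xvv'$ is integrable, so $xv^2$ has a limit at $0$. This limit is zero because $v^2$ is integrable.
\end{proof}

By \eqref{lower}, the lemma applies to every $v\in W^1_a$. It also justifies Green's formula
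\begin{equation}\label{green}
\int_0^1(au')'\phi\,dx=a_1u'(1)\phi(1)-\int_0^1au'\phi'\,dx\qquad\forall\,u\in W^2_a,\ \phi\in W^1_a .
\end{equation}
Indeed, $au'\phi\to0$ as $x\downarrow0$. For $\mu<1$ this holds because $au'$ is bounded and $\phi(0)=0$. For $\mu\ge1$ it holds because $|au'|\le\sqrt x\,\|(au')'\|$ and $\sqrt x\,\phi\to0$.

We call $u$ a \emph{regular solution} if
\[
u\in W^{2,\infty}_{loc}\big([0,\infty[;L^2\big)\cap W^{1,\infty}_{loc}\big([0,\infty[;W^1_a\big)
\]
and, for a.e.\ $t$, $u(t)$ belongs to $W^2_a$ and \eqref{DW} holds. This definition imposes nothing at $x=1$.

\section{Observability}

\subsection{Well-posedness}

Consider \eqref{DW} with $u(t,1)=0$. Formula \eqref{basic} gives $\|v\|\le|v(1)|+2\|xv'\|$, so $\|\sqrt a\,v'\|$ is an equivalent norm on $H^1_a$. By \eqref{green}, the associated positive self-adjoint operator in $L^2$ is $v\mapsto-(av')'$, with domain $H^2_a$. The spectral theorem then provides, for initial data in $H^1_a\times L^2$, the \emph{mild solution}. It depends linearly on the data, and its energy
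\[
E_u=\tfrac12\big(\|u_t\|^2+\|\sqrt a\,u_x\|^2\big)
\]
is constant. It is regular for data in the dense subspace $H^2_a\times H^1_a$.

\subsection{Boundary observability}

\begin{lemma}\label{le:F}
For a regular solution $u$, set $p=u_t$, $q=\sqrt a\,u_x$, and
\[
F(t)=\int_0^1\Big(2xu_x+\frac\mu2u\Big)u_t\,dx,\qquad R(t)=\int_0^1(\mu a-xa')\,u_x^2\,dx .
\]
Then $0\le R\le2\mu\|q\|^2$ and, for a.e.\ $t$,
\begin{gather}
F'=\Big(u_t^2+a_1u_x^2+\frac\mu2a_1uu_x\Big)(t,1)-\frac{2-\mu}2\big(\|p\|^2+\|q\|^2\big)-R,\label{dF}\\
\Big\|2xu_x+\frac\mu2u\Big\|^2\le\frac4{a_1}\|q\|^2+\mu\,u^2(t,1).\label{mult}
\end{gather}
\end{lemma}

\begin{proof}
The bounds on $R$ follow from $x|a'|\le\mu a$. Differentiating $q=(au_x)/\sqrt a$ gives
\[
xq_x=\frac x{\sqrt a}\,u_{tt}-\frac{xa'}{2a}\,q .
\]
Hence $xq_x\in L^2$ by \eqref{lower}, and $2xu_xu_{tt}=2xqq_x+xa'u_x^2$. Since $F$ is the scalar product of two locally Lipschitz $L^2$-valued functions, it is locally Lipschitz and
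\[
F'=\int_0^1\big(2xpp_x+2xqq_x+xa'u_x^2\big)dx+\frac\mu2\int_0^1\big(p^2+u\,(au_x)_x\big)dx .
\]
Applying \eqref{basic} to $p$ and to $q$, and \eqref{green} to the last term, we get \eqref{dF}. Applying \eqref{basic} to $u$, we get
\[
\Big\|2xu_x+\frac\mu2u\Big\|^2=4\|xu_x\|^2+\mu\,u^2(t,1)-\mu\Big(1-\frac\mu4\Big)\|u\|^2,
\]
and \eqref{mult} follows from \eqref{lower}.
\end{proof}

\begin{theorem}\label{th:obs}
Assume \eqref{hp}. For every $T\ge0$, every mild solution of \eqref{DW} with $u(t,1)=0$ has a trace $u_x(\cdot,1)\in L^2(0,T)$, and
\begin{equation}\label{obs}
\Big\{(2-\mu)T-\frac4{\sqrt{a_1}}\Big\}E_u(0)\le a_1\int_0^Tu_x^2(t,1)\,dt\le\Big\{(2+3\mu)T+\frac4{\sqrt{a_1}}\Big\}E_u(0).
\end{equation}
In particular, \eqref{ACLobs} holds.
\end{theorem}

\begin{proof}
Let $u$ be regular. Both $u$ and $u_t$ vanish at $x=1$, so \eqref{dF} integrates to
\begin{equation}\label{id}
a_1\int_0^Tu_x^2(t,1)\,dt=(2-\mu)TE_u(0)+\int_0^TR\,dt+F(T)-F(0).
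\end{equation}
Here $0\le R\le4\mu E_u(0)$, and \eqref{mult} gives $\sqrt{a_1}\,|F|\le2\|p\|\,\|q\|\le2E_u(0)$. This proves \eqref{obs} for regular solutions. By the upper bound, the linear map from the data to $u_x(\cdot,1)\in L^2(0,T)$ extends continuously to $H^1_a\times L^2$. This defines the trace for mild solutions, and \eqref{obs} passes to the limit. Finally, $\sqrt{a_1}\ge\min\{1,a_1\}$ gives \eqref{ACLobs}.
\end{proof}

\begin{remark}
By the Hilbert Uniqueness Method \cite{Lions}, \eqref{obs} gives exact controllability from $x=1$ in every time $T>4/\big((2-\mu)\sqrt{a_1}\big)$. For $a=x^\theta$ this is the threshold shown to be sharp in \cite{ZG}.
\end{remark}

\subsection{Blow-up of observability time}

Let $C_T$ be the largest constant such that $\int_0^Tu_x^2(t,1)\,dt\ge C_TE_u(0)$ for all mild solutions. The upper bound below is \cite[Theorem 3.10]{ACL}, stated there for $\theta\ge1$. It shows that the time needed to reach a given observability constant tends to infinity as $\theta\uparrow2$.

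\begin{corollary}
If $a=x^\theta$ with $0<\theta<2$, then $(2-\theta)T-4\le C_T\le(2-\theta)T$ for all $T>0$.
\end{corollary}

\begin{proof}
The lower bound is contained in \eqref{obs}. For the upper bound, take a nonzero regular solution and note that $R=0$. Splitting $[0,nT]$ into $n$ intervals of length $T$, and using conservation of energy and \eqref{id}, we find
\[
nC_TE_u(0)\le\int_0^{nT}u_x^2(t,1)\,dt\le\big((2-\theta)nT+4\big)E_u(0).
\]
Divide by $n$ and let $n\to\infty$.
\end{proof}

\section{Stabilization}

Let $\beta>0$, and let $\rho:\mathbb R\to\mathbb R$ be continuous and nondecreasing, with $\rho(0)=0$. We now impose the feedback
\begin{equation}\label{fb}
\rho(u_t(t,1))+u_x(t,1)+\beta u(t,1)=0 .
\end{equation}
In the rest of the paper the energy is
\[
E=\tfrac12\big(\|u_t\|^2+\|\sqrt a\,u_x\|^2+\beta a_1u^2(t,1)\big).
\]

\subsection{Well-posedness}

The energy defines an equivalent norm on $W^1_a\times L^2$. Consider the operator $\mathcal A(u,v)=(v,(au')')$ on the dense set of pairs $(u,v)\in W^2_a\times W^1_a$ with $\rho(v(1))+u'(1)+\beta u(1)=0$. It is dissipative by \eqref{green} and the monotonicity of $\rho$. It is maximal because $(I-\mathcal A)(u,v)=(f,h)$ is solved by $v=u-f$, where $u$ minimizes over $W^1_a$ the coercive convex functional
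\[
\tfrac12\big(\|u\|^2+\|\sqrt a\,u'\|^2+\beta a_1u(1)^2\big)+a_1\int_0^{u(1)-f(1)}\rho(s)\,ds-\int_0^1(f+h)u\,dx .
\]
Hence $\mathcal A$ generates a contraction semigroup, whose orbits are the mild solutions \cite[Chapter III]{Brezis}. Data in the domain give regular solutions satisfying \eqref{fb}. Every mild solution is a limit of these in the energy norm, uniformly in time, so it suffices to prove decay estimates for regular solutions. For such a solution we put
\[
y=u(\cdot,1),\qquad r=\rho(y'),\qquad d=\max\{|y'|,|r|\}.
\]
Then \eqref{green} and \eqref{fb} give
\begin{equation}\label{diss}
E'=-a_1y'r\le0 .
\end{equation}

\subsection{Linear stabilization}

Both decay theorems follow from the next lemma.

\begin{lemma}\label{le:master}
There is a constant $K$, depending only on $\mu$, $a_1$ and $\beta$, such that every regular solution satisfying \eqref{fb} obeys
\begin{equation}\label{master}
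t\le K\Big(1+a_1\int_0^t\frac{d^2}{E}\,ds\Big)\qquad\text{whenever }E(t)>0 .
\end{equation}
\end{lemma}

\begin{proof}
Inserting $u_x(t,1)=-r-\beta y$ into \eqref{dF}, we get
\begin{align}
F'&\le-(2-\mu)E+y'^2+a_1\Big[r^2+\Big(2\beta-\frac\mu2\Big)ry+\beta(1+\beta-\mu)y^2\Big]\notag\\
&\le-(2-\mu)E+\big(1+\tfrac32a_1\big)d^2+\eta\,a_1y^2,\label{dF2}
\end{align}
where $\eta=\beta(1+\beta-\mu)+\frac12(2\beta-\frac\mu2)^2$. To cancel the last term, define
\[
z=1\quad\text{if }\mu\ge1,\qquad z(x)=\int_0^x\frac{ds}{a(s)}\bigg/\int_0^1\frac{ds}{a(s)}\quad\text{if }\mu<1 .
\]
In both cases $z\in W^1_a$, $0\le z\le z(1)=1$, and $\int_0^1au_xz'\,dx=cy$ for a constant $c\ge0$. By \eqref{green}, the function $G=y\int_0^1zu_t\,dx$ satisfies
\begin{equation}\label{dG}
G'=y'\!\int_0^1zu_t\,dx-a_1yr-(\beta a_1+c)y^2\le d\sqrt{2E(1+a_1/\beta)}-\beta a_1y^2 .
\end{equation}
Set $k=\max\{\eta,0\}/\beta$ and $\Theta=F+kG$. Then \eqref{dF2}, \eqref{dG} and Young's inequality give
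\[
\Theta'\le-\frac{2-\mu}2E+Ad^2,\qquad A=1+\frac32a_1+\frac{k^2(1+a_1/\beta)}{2-\mu},
\]
while \eqref{mult} and the Cauchy--Schwarz inequality give
\[
|\Theta|\le BE,\qquad B=\sqrt{\frac{\max\{4,\mu/\beta\}}{a_1}}+\frac k{\sqrt{\beta a_1}} .
\]
On $[0,t]$ we have $E\ge E(t)>0$, and $|E'|\le a_1d^2$ by \eqref{diss}. Therefore
\[
\Big(\frac\Theta E\Big)'=\frac{\Theta'}E-\frac\Theta E\,\frac{E'}E\le-\frac{2-\mu}2+(A+a_1B)\frac{d^2}E .
\]
Integrating and using $|\Theta/E|\le B$, we obtain \eqref{master} with
\begin{equation}\label{K}
K=\frac2{2-\mu}\max\Big\{2B,\ B+\frac A{a_1}\Big\}.\qedhere
\end{equation}
\end{proof}

\begin{theorem}\label{th:lin}
Assume \eqref{hp}, $\beta>0$ and $\rho(s)=s$. Then every mild solution satisfies
\[
E(t)\le E(0)\,e^{1-t/K}\qquad\forall\,t\ge0 .
\]
\end{theorem}

\begin{proof}
Here $a_1d^2=-E'$, so \eqref{master} reads $t/K\le1+\log\big(E(0)/E(t)\big)$.
\end{proof}

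\begin{remark}
Theorem \ref{th:lin} contains \cite[Theorem 4.5]{ACL} with its explicit constant. That theorem has, in place of $K$, the number $M_{a,\beta}=2Q/(2-\mu)$, where
\[
Q=2C''+\frac1{a_1}+\frac32+\frac{\eta^2(1+\beta^{-3})}{2-\mu}\Big(1+\frac1{\beta\alpha}\Big)+\frac{2\eta}{\beta\sqrt\alpha},
\]
for certain constants $C''\ge\max\{2,2/a_1,\mu/(\beta a_1)\}$ and $0<\alpha\le\beta a_1/2$. We check that $K\le M_{a,\beta}$. The first term of $B$ is at most $C''$. If $\eta>0$, a term by term comparison gives $2B+A/a_1\le Q$. If $\eta\le0$, then $k=0$ and $\mu>1$, and the last two terms of $Q$ add up to at least $s^2+2s\ge-1$, where $s=\eta/(\beta\sqrt\alpha)$. Thus $Q\ge2C''+A/a_1-1\ge\max\{2B,B+A/a_1\}$.
\end{remark}

\section{Nonlinear stabilization}

We adopt the hypotheses of \cite[Section 5]{ACL}. There are constants $c_1,c_2>0$ and an odd, strictly increasing function $g\in\mathcal C^1([-1,1])$ such that
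\begin{equation}\label{rho}
\begin{aligned}
c_1g(|s|)&\le|\rho(s)|\le c_2g^{-1}(|s|)&&\text{for }|s|\le1,\\
c_1|s|&\le|\rho(s)|\le c_2|s|&&\text{for }|s|\ge1 .
\end{aligned}
\end{equation}
The function $H(\xi)=\sqrt\xi\,g(\sqrt\xi)$ is strictly convex on $[0,r_0^2]$ for some $r_0\in\,]0,1]$, and $H'(0)=g'(0)=0$. The last condition appears in \cite[Theorem 5.7]{ACL} and is needed there for $L$ below to be one-to-one. If instead $g'(0)>0$, then $d^2\le Cy'r$, and \eqref{master} gives exponential decay as before.

Put $w_0=H'(r_0^2)$. For $0<\xi\le r_0^2$, $0<w\le w_0$ and $\tau\ge1/w_0$, define
\begin{gather*}
\Lambda_H(\xi)=\frac{H(\xi)}{\xi H'(\xi)},\qquad L(w)=\max_{0\le\xi\le r_0^2}\Big\{\xi-\frac{H(\xi)}w\Big\},\\
\psi_0(\tau)=\frac1{w_0}+\int_{1/\tau}^{w_0}\frac{dw}{w^2\big(1-\Lambda_H((H')^{-1}(w))\big)} .
\end{gather*}
Strict convexity gives $0<\Lambda_H<1$. Hence $\psi_0(\tau)\ge\tau$, and $\psi_0$ is an increasing bijection of $[1/w_0,\infty[$ onto itself. The function $wL(w)$ is the convex conjugate of $H$, so its derivative is $(H')^{-1}(w)$. With $\xi=(H')^{-1}(w)$, this yields
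\begin{equation}\label{L}
L(w)=\xi\big(1-\Lambda_H(\xi)\big),\qquad\frac{L'(w)}{L(w)}=\frac{\Lambda_H(\xi)}{w\big(1-\Lambda_H(\xi)\big)} .
\end{equation}
In particular, $L$ is an increasing diffeomorphism of $]0,w_0]$ onto $]0,L(w_0)]$.

\begin{theorem}\label{th:nl}
Assume \eqref{hp}, $\beta>0$, and the above hypotheses on $\rho$, $g$ and $H$. There are constants $\gamma_0,M>0$, independent of the initial data, such that every mild solution satisfies, for every $\gamma>\max\{\gamma_0,E(0)/(2L(w_0))\}$,
\begin{equation}\label{nl1}
E(t)\le2\gamma\,L\Big(\frac1{\psi_0^{-1}(t/M)}\Big)\qquad\forall\,t\ge M/w_0 .
\end{equation}
If $\limsup_{\xi\downarrow0}\Lambda_H(\xi)<1$, there is also a constant $\kappa$, independent of the initial data, such that
\begin{equation}\label{nl2}
E(t)\le2\gamma\,(H')^{-1}(\kappa M/t)\qquad\forall\,t\ge\kappa M/w_0 .
\end{equation}
\end{theorem}

\begin{proof}
We first show that, for some constant $N$,
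\begin{equation}\label{young}
\max\{s^2,\rho(s)^2\}\le N\Big(L(w)+\frac{s\rho(s)}w\Big)\qquad\forall\,s\in\mathbb R,\ 0<w\le w_0 .
\end{equation}
Let $\varepsilon=\min\{r_0,g(r_0)\}$. For $|s|\ge\varepsilon$, the ratio $\rho(s)/s$ lies between two positive constants, and \eqref{young} follows from $w\le w_0$. For $|s|\le\varepsilon$, \eqref{rho} shows that $\xi_1=s^2$ and $\xi_2=\rho(s)^2/c_2^2$ belong to $[0,r_0^2]$ and satisfy $H(\xi_i)\le s\rho(s)/c_i$. The definition of $L$ gives $\xi_i\le L(w)+H(\xi_i)/w$, which proves \eqref{young}.

Now take a regular solution and $t\ge M/w_0$ with $E(t)>0$, where
\[
\gamma_0=a_1KN,\qquad M=2K\max\{w_0,N\}.
\]
On $[0,t]$ set $\omega=L^{-1}(E/2\gamma)\in\,]0,w_0]$. By \eqref{young} and \eqref{diss},
\[
\frac{a_1d^2}E\le\frac{a_1N}{2\gamma}-\frac{NE'}{\omega E}\le\frac1{2K}-N\,\frac{L'(\omega)\,\omega'}{\omega L(\omega)} .
\]
Inserting this into \eqref{master} and using \eqref{L}, we obtain
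\[
t\le2K+2KN\int_{\omega(t)}^{w_0}\frac{L'(w)}{wL(w)}\,dw\le M\,\psi_0\big(1/\omega(t)\big).
\]
Since $E(t)=2\gamma L(\omega(t))$, this is \eqref{nl1}. The condition on $\gamma$ is a strict inequality, so the estimate extends to mild solutions by approximation.

Finally, suppose that $\limsup_{\xi\downarrow0}\Lambda_H(\xi)<1$. Then $\sup\Lambda_H<1$ by continuity, and $\psi_0(\tau)\le\kappa\tau$ with $\kappa=1/(1-\sup\Lambda_H)$. Since $L\le(H')^{-1}$ by \eqref{L}, estimate \eqref{nl2} follows from \eqref{nl1}.
\end{proof}

\end{document}
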